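\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\par\vspace{2mm}\noindent [{\bf Proof}]\quad}
\newcommand{\prend}{\hfill$\square$\par\vspace{3mm}}
\newcommand{\vac}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{{\cal C}}
\newcommand{\CH}{{\cal H}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Rad}{{\rm Rad}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\SLF}{{\rm SLF}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prn}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of modular invariance for
$C_2$-cofinite vertex operator algebras}
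\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyamoto proved that the one point functions on the torus of a
$C_2$-cofinite vertex operator algebra are spanned by pseudo-trace
functions, so that the latter span an $SL_2(\Z)$-invariant space.
We give a short proof of this theorem, including its dimension formula.
We regard all the coefficients of a $q$-expansion as one linear function
on the algebra of modes. A single identity shows that the elliptic
relations defining a one point function say exactly that this linear
function is symmetric, and a symmetric linear function is a pseudo-trace
by elementary Morita theory. We use neither an induction on leading
exponents nor the sewing of conformal blocks.
\end{abstract}

\section{Introduction}

Let $V=\oplus_{m=0}^{\infty}V_m$ be a vertex operator algebra (VOA) of
central charge $c$ which is $C_2$-cofinite, that is, in which the vectors
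$u(-2)v$ span a subspace of finite codimension. Zhu \cite{Zh} attached to
$V$ a space $\CC_1(V)$ of one point functions on the torus, on which
$SL_2(\Z)$ visibly acts. For rational $V$ he proved that this space is
spanned by the trace functions
$$ \tr_W\, o(v)q^{L(0)-c/24} \qquad (q=e^{2\pi i\tau},\ \tau\in\CH) $$
of irreducible modules, where $\CH$ is the upper half plane; see also
\cite{DLM2}. Without rationality there may be too few trace functions.
Miyamoto \cite{Miy} supplied the missing ones by replacing $\tr_W$ with a
pseudo-trace $\tr^\phi_W$. Our purpose is to give a short proof of his
main theorem, \cite[Theorem 5.5]{Miy}, in the following form.\\

\noindent
{\bf Theorem \ref{main}}\quad
{\it Let $V=\oplus_{m=0}^{\infty}V_m$ be a $C_2$-cofinite VOA.\\
{\rm (1)} The pseudo-trace functions
$\tr^\phi_W\, o(v)q^{L(0)-c/24}$ converge on $\CH$ and span the finite
dimensional space $\CC_1(V)$. For $v\in V_{[h]}$ their span is invariant
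under the action of $SL_2(\Z)$ with weight $h$.\\
{\rm (2)} Suppose that $V$ has no finite dimensional irreducible module,
and let $n\gg0$. Then $\CC_1(V)$ is spanned by the pseudo-trace functions
of generalized Verma modules interlocked with symmetric linear functions
of the $n$-th Zhu algebra $A_n=A_n(V)$, and
$$\dim\CC_1(V)=\dim A_n/[A_n,A_n]-\dim A_{n-1}/[A_{n-1},A_{n-1}].$$}

The hypothesis in (2) is used tacitly at the start of \cite[\S4]{Miy},
as Arike and Nagatomo pointed out; see \cite[\S3.3]{AN2} and
\cite[\S5.1]{CM}. It holds whenever $c\neq0$, and the dimension formula
is false without it (Remark \ref{hyp}). Part (1) does not need it.

The proof in \cite{Miy} follows Zhu's plan. One coefficient of a one
point function is shown to be a symmetric linear function of $A_n(V)$.
Pseudo-trace functions with that coefficient are subtracted, the leading
exponent is shown to rise, and the process is repeated. Arike \cite{Ar}
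simplified the algebraic part by identifying pseudo-traces with
Hattori--Stallings traces on projective modules, and Arike and Nagatomo
developed the theory in \cite{AN1,AN2}. Huang \cite{Hu} extended the
theorem to intertwining operators, using algebras which also record modes
of nonzero degree.

The work closest to ours is that of Gui and Zhang \cite{GZ1,GZ2}. They
identify torus conformal blocks with the symmetric linear functions of an
algebra which has many idempotents but no unit, and they deduce
conjectures of \cite{AN2} and \cite{GR}. Their identification rests on
their sewing-factorization theorem for conformal blocks. Steffen
\cite{St} recovers part of their result starting from Miyamoto's theorem.

Our proof goes through an identification of the same kind. Let $U$ be the
algebra of modes acting between generalized eigenspaces of $L(0)$, and
let $1_\la\in U$ be the projection to the eigenvalue $\la$. This is a
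concrete version of the algebra studied by Matsuo, Nagatomo and Tsuchiya
\cite{MNT}. We prove in Theorem \ref{bij} and Lemma \ref{ode} that
$$ t\ \longmapsto\ \sum_\la t\bigl(o(v)q^{L(0)-c/24}1_\la\bigr) $$
is a bijection from the symmetric linear functions of $U$ onto
$\CC_1(V)$. In substance this statement is due to Gui and Zhang. Our
contribution is a direct proof, whose idea is as follows. Take a rational
function $f(w)$ with its only pole at $w=1$, vanishing at $0$ and
$\infty$. Then $\sum_{j\in\Z}f(q^jw)$ is an elliptic function, and it
gives a linear relation satisfied by every one point function. By the
Jacobi identity, the $k$-th Taylor coefficients of $f$ at $0$ and
$\infty$ enter this relation multiplied by differences $t(ba)-t(ab)$,
where $a$ and $b$ are modes of degrees $-k$ and $k$ (Lemma \ref{key}).
Finitely many Taylor coefficients can be prescribed at will, so each
difference vanishes. These equations tie all the coefficients of the
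$q$-expansion together, which is why no subtraction process is needed.

From the theory of VOAs we quote only Zhu's change of coordinate and the
basic relation between Zhu algebras and modules (Theorem \ref{dlm}). No
result of \cite{Miy} is used.

Section 2 introduces $U$ and compares it with $A_n(V)$. Section 3 shows
that the symmetric linear functions of $U$ are pseudo-traces and counts
them. Section 4 contains the main argument, for formal series. Section 5
deals with convergence and completes the proof.

\section{Fundamental results}

\subsection{Vertex operator algebras}

Throughout, $V=\oplus_{m=0}^\infty V_m$ is a $C_2$-cofinite VOA, and
$\N=\{0,1,\dots\}$. A {\bf module} is a weak $V$-module which admits an
$\N$-grading $M=\oplus_{n\geq 0}M(n)$; we allow $M(0)=0$. For $u$ of
weight $|u|$ we set $J_k(u)=u(|u|-1+k)$ and $o(u)=J_0(u)$, so that
$J_k(u)$ lowers degrees by $k$. Formulas involving $|u|$ are extended
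linearly.

By \cite[Theorem 4.2.1]{Zh}, the operators
$Y[u,z]=Y(u,e^z-1)e^{|u|z}=\sum_j u[j]z^{-j-1}$ define a second VOA
structure on $V$, with Virasoro element
$\tilde\omega=\omega-\frac{c}{24}\vac$. We write $L[j]$ for its Virasoro
operators and $V=\oplus_h V_{[h]}$ for its grading. One has
$L[-1]=\omega[0]=L(-1)+L(0)$. For a Laurent series $g(z)$, put
$$ u\circ_g v=\Res_z\, g(z)Y[u,z]v .$$
Integration by parts gives
\begin{equation}\label{parts}
u\circ_{g'}v=-(L[-1]u)\circ_g v .
\end{equation}
If $u,v$ are homogeneous and $g=z^{-N}+(\mbox{higher powers of }z)$, then
\begin{equation}\label{lead}
u\circ_g v=u(-N)v+(\mbox{vectors of smaller weight}).
\end{equation}

Let $R=\C[w,w^{-1},(w-1)^{-1}]$. We view $f\in R$ as a Laurent series in
$z$ by setting $w=e^z$, so that
$u\circ_fv=\Res_{w=1}f(w)w^{|u|-1}Y(u,w-1)v\,dw$. Let $\sum_kf^0_kw^k$
and $\sum_kf^\infty_kw^k$ be the expansions of $f$ at $0$ and at
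$\infty$. The Jacobi identity on a module is the statement that
\begin{equation}\label{jac}
J_m(u\circ_fv)=\sum_k f^\infty_k\,J_k(u)J_{m-k}(v)
-\sum_k f^0_k\,J_{m-k}(v)J_k(u)
\end{equation}
for all $f\in R$ and $m\in\Z$. (For $f=w^a(w-1)^b$ this is its usual
component form.) In particular $o(u\circ_{w^k}v)=[J_k(u),J_{-k}(v)]$.

The two expansions can be prescribed independently to any finite order.
That is, for Laurent polynomials $a,b$ and any $N$, there is $f\in R$
with
\begin{equation}\label{interp}
f=a+O(w^N)\ \mbox{ at }0,\qquad f=b+O(w^{-N})\ \mbox{ at }\infty .
\end{equation}
Indeed, take $f=\eta a+(1-\eta)b$, where $\eta=(1-w^K(w-1)^{-K})^K$ and
$K$ is large.

The next lemma is the spanning set argument of Gaberdiel and Neitzke
\cite{GN}; compare \cite[Lemma 2.4]{Miy}. We need it only for $V$ itself.

\begin{lmm}\label{fin}
If $g(z)$ has a pole of order $N\geq2$, then the vectors $u\circ_gv$ span
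a subspace of finite codimension in $V$.
\end{lmm}

\pr
By (\ref{lead}) and induction on the weight, it suffices to show that the
span $C_N(V)$ of the vectors $u(-N)v$ has finite codimension. Let $X$ be
a homogeneous basis of a graded complement of $C_2(V)$. We claim that
every monomial $u^1(-n_1)\cdots u^r(-n_r)\vac$, with $u^i$ homogeneous
and $n_i\in\Z$, is a linear combination of monomials with $u^i\in X$ and
$n_1>\cdots>n_r\geq1$. This is enough, because those with $n_1\geq N$ lie
in $C_N(V)$ and the others are finite in number.

We use induction on $s=\sum|u^i|$ and then on $r$, and we compute modulo
monomials with smaller $s$. By the commutator formula the modes then
commute, so a monomial with some $n_i\leq0$ is zero. By the associativity
formula, so is a monomial with some $u^i$ of the form $a(-2)b$. Hence we
may assume that $u^i\in X$ and $n_1\geq\cdots\geq n_r\geq1$. If
$n_i=n_{i+1}=n$, we use the following congruence inside the monomial:
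$$ (u^i(-1)u^{i+1})(1-2n)\equiv
\sum_{j+k=2n,\ j,k\geq1}u^i(-j)u^{i+1}(-k).$$
The left side gives a monomial with the same $s$ and smaller $r$. Each
term on the right with $j\neq k$ gives a monomial with the same $s$, $r$
and $\sum n_i$, and with larger $\sum n_i^2$. Since
$\sum n_i^2\leq(\sum n_i)^2$, the rewriting stops.
\prend

\subsection{$n$-th Zhu algebras}

As in \cite{DLM1}, let $O_n(V)$ be spanned by $L[-1]V$ and the vectors
$u\circ_fv$ with $f=w^{n+1}(w-1)^{-2n-2}$, and let $A_n(V)=V/O_n(V)$.
This space is finite dimensional by Lemma \ref{fin}. For a module $M$,
put
$$\Omega_n(M)=\{x\in M\mid J_k(u)x=0\mbox{ for all }u\in V,\ k>n\}.$$

\begin{thm}[{\cite[Theorems 2.3, 3.2, 4.1]{DLM1}}]\label{dlm}
$A_n(V)$ is an associative algebra with unit $\vac$, in which $\omega$ is
central. It acts on each $\Omega_n(M)$ by $v\mapsto o(v)$. Every
$A_n(V)$-module $T$ is the degree $n$ piece of a module $W^{(n)}_T$
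generated by $T$, the generalized Verma module.
\end{thm}

In \cite{DLM1} the last statement is made for $T$ not factoring through
$A_{n-1}(V)$. In the other case one uses a smaller $n$ and shifts the
grading. We denote the product of $A_n(V)$ by $*$, and we write
$A_n(V)=\oplus_\la A_{n,\la}$ for its decomposition into the ideals on
which $\omega-\la$ is nilpotent.

\subsection{The algebra of modes}

Let $M$ be a module. Since $M(n)\subseteq\Omega_n(M)$ and
$\dim A_n(V)<\infty$, it is the direct sum of the generalized eigenspaces
$M_\la$ of $L(0)$. We call $\la$ a weight of $M$ if $M_\la\neq0$. Let
$\La_0$ be the finite set of eigenvalues of $\omega$ on $A_0(V)$, and let
$\La=\La_0+\N$. If we apply modes $J_k(u)$ with $k>0$ to a nonzero vector
for as long as the result is nonzero, we end in $\Omega_0(M)$. Therefore
\begin{equation}\label{wts}
\mbox{all weights lie in $\La$, and every module $M\neq 0$ has a weight
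in $\La_0$.}
\end{equation}
The {\bf depth} $d(\la)$ of $\la\in\La$ is the largest $k$ with
$\la-k\in\La$. Any weak module which is a sum of spaces $M_\la$ with
$\la\in\La$ is $\N$-graded by depth, and
$M_\la\subseteq\Omega_{d(\la)}(M)$.

For $\la,\mu\in\La$ with $\la-\mu\in\Z$, define
$$ U_{\la\mu}=V/\{v\in V\mid J_{\mu-\la}(v)M_\mu=0
\mbox{ for every module }M\}.$$
For all other $\la,\mu\in\C$ put $U_{\la\mu}=0$. An element of
$U_{\la\mu}$ is thus an operator $M_\mu\to M_\la$, given on all modules
at once. We write $1_\mu\in U_{\mu\mu}$ for the identity operator, which
is the class of $\vac$, and $J_{\mu-\la}(v)1_\mu$ for the class of $v$ in
$U_{\la\mu}$.

\begin{lmm}\label{alg}
$U=\oplus_{\la,\mu}U_{\la\mu}$ is an associative algebra under
composition, and each $U_{\la\mu}=1_\la U1_\mu$ is finite dimensional.
Modules are the same as left $U$-modules $M$ with $M=\oplus_\la1_\la M$,
and then $M_\la=1_\la M$.
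\end{lmm}

\pr
Fix $\mu\in\La$, $m\in\Z$ and $N>d(\mu)+|m|$. On $M_\mu$, the terms
$O(w^N)$ at $0$ and $O(w^{-N})$ at $\infty$ contribute nothing to
(\ref{jac}). Choosing $f$ as in (\ref{interp}) with $a=0$ and $b=w^k$, we
get $J_k(u)J_{m-k}(v)=J_m(u\circ_fv)$ on every $M_\mu$. So $U$ is closed
under composition. Choosing $f=w^N(w-1)^{-2N}$, we get
$J_m(u\circ_fv)1_\mu=0$. So $\dim U_{\mu-m,\mu}<\infty$ by Lemma
\ref{fin}.

Given a $U$-module $M=\oplus1_\mu M$, let $J_k(u)$ act on $1_\mu M$ as
$J_k(u)1_\mu$. On $1_\mu M$, each instance of (\ref{jac}) is a finite
relation which holds in $U$, so $M$ is a weak module. The element
$(L(0)-\mu)1_\mu$ lies in a finite dimensional algebra and is locally
nilpotent on every module, so it is nilpotent. Hence $1_\mu M=M_\mu$.
\prend

From now on all $U$-modules are of this kind. Let $I_\nu$ be the ideal of
$U$ generated by $1_{\nu-1},1_{\nu-2},\dots$.

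\begin{lmm}\label{zhu}
The map $v\mapsto o(v)1_\la$ induces an isomorphism of algebras
$A_{n,\la}\cong1_\la(U/I_{\la-n})1_\la$. In particular $A_{n,\la}=0$ if
$\la\notin\La$, and $A_{n,\la}=U_{\la\la}$ if $n\geq d(\la)$.
\end{lmm}

\pr
Both algebras are quotients of $V$, and both act by $v\mapsto o(v)$ on
$\Omega_n(M)\cap M_\la$ for every module $M$. The first action is
faithful for $M=W^{(n)}_{A_n(V)}$, and the second for $M=U/I_{\la-n}$.
So both are the quotient of $V$ by the vectors which act as zero on all
these spaces, with the product given by composition.
\prend

\section{Symmetric algebras and pseudo-trace maps}

For an algebra $A$, let $\SLF(A)$ be the space of linear functions $\phi$
which are symmetric, that is, satisfy $\phi(ab)=\phi(ba)$. For such
$\phi$ put $\Rad(\phi)=\{a\mid\phi(aA)=0\}$, an ideal of $A$. A
{\bf basic idempotent} of a finite dimensional unital algebra $A$ is a
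sum $e$ of orthogonal primitive idempotents, one for each simple
$A$-module. Then $AeA=A$, and $eAe$ is a basic algebra.

Let $P$ be a finite dimensional unital algebra, $\phi\in\SLF(P)$, and $X$
a finite dimensional projective right $P$-module. Choose a dual basis,
that is, $x_i\in X$ and $\xi_i\in\Hom_P(X,P)$ with $x=\sum x_i\xi_i(x)$
for all $x\in X$. The {\bf pseudo-trace} of $\alpha\in\End_P(X)$ is
$$\tr^\phi_X(\alpha)=\sum_i\phi(\xi_i(\alpha x_i)).$$
If $X'$ is a second such module, and $\alpha:X\to X'$ and $\beta:X'\to X$
are $P$-linear, then
\begin{equation}\label{cyc}
\tr^\phi_X(\beta\alpha)
=\sum_{i,j}\phi\bigl(\xi_i(\beta x'_j)\,\xi'_j(\alpha x_i)\bigr)
=\tr^\phi_{X'}(\alpha\beta).
\end{equation}
In particular the pseudo-trace does not depend on the dual basis.

\begin{dfn}
Let $P$ be basic and $\Rad(\phi)=0$. A module $W$ with a commuting right
action of $P$ is {\bf interlocked with} $(P,\phi)$ if each $W_\la$ is a
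finite dimensional projective $P$-module.

We say that $W^{(n)}_T$ is interlocked with $\phi\in\SLF(A_n(V))$ if
$T=Ae$, where $A=A_n(V)/\Rad(\phi)$ and $e$ is a basic idempotent of $A$,
and $W^{(n)}_T$ is interlocked with $(eAe,\phi)$ for the action extending
right multiplication on $T$.
\end{dfn}

These are the notions of \cite{Miy}, in Arike's formulation. Arike shows
in \cite[\S3]{Ar} that a finite dimensional $P$-module is interlocked in
Miyamoto's sense if and only if it is projective, and that the two
definitions of $\tr^\phi$ agree. (For the normalizations made in
\cite{Miy}, see Remark \ref{norm}.) By (\ref{cyc}), an interlocked module
$W$ defines an element $t_W$ of $\SLF(U)$:
$$ t_W(a)=\sum_\la\tr^\phi_{W_\la}(1_\la a1_\la).$$

Let $Q$ be a quotient of $U$. We call an idempotent $e\in Q$ {\bf full}
if $QeQ=Q$. This holds if and only if $eM\neq0$ for every nonzero
$Q$-module $M$, as one sees by taking $M=Q/QeQ$. By (\ref{wts}),
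$$e_0=\sum_{\la\in\La_0}1_\la$$
is full in every $Q$. The following is standard Morita theory; compare
\cite[\S5]{Ar} and \cite{GZ1}.

\begin{lmm}\label{mor}
Let $e\in Q$ be full and let $P=eQe$, a finite dimensional algebra. Then
each $1_\la Qe$ is a projective right $P$-module, and
$$ t(a)=\tr^{t|_P}_{1_\la Qe}(a)\qquad
(t\in\SLF(Q),\ a\in1_\la Q1_\la).$$
The restriction map $\SLF(Q)\to\SLF(P)$ is bijective.
\end{lmm}

\pr
Write $1_\la=\sum x_iy_i$ with $x_i\in1_\la Qe$ and $y_i\in eQ1_\la$. The
$x_i$ and the left multiplications by the $y_i$ form a dual basis of
$1_\la Qe$, and $\sum t(y_iax_i)=t(a\sum x_iy_i)=t(a)$. A symmetric $t$
vanishes on $1_\la Q1_\mu$ for $\la\neq\mu$, so $t$ is determined by
$t|_P$. Conversely, let $\phi\in\SLF(P)$. By (\ref{cyc}), the function
$a\mapsto\sum_\la\tr^\phi_{1_\la Qe}(1_\la a1_\la)$ is symmetric on $Q$,
and its value at $a\in P$ is $\tr^\phi_{eQe}(a)=\phi(a)$.
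\prend

\begin{prn}\label{pseudo}
Every $t\in\SLF(U)$ is of the form $t_W$. More precisely, let
$Q=U/\Rad(t)$, let $\varepsilon$ be a full idempotent of $Q$, for example
$e_0$, and let $e$ be a basic idempotent of $\varepsilon Q\varepsilon$.
Then $W=Qe$ is interlocked with $(P,\phi)=(eQe,\,t|_{eQe})$, and $t=t_W$.
\end{prn}

\pr
The idempotent $e$ is full, since $\varepsilon\in QeQ$. For $a\in P$ we
have $t(aQ)=t(aP)$, so $\Rad(\phi)=0$. Now apply Lemmas \ref{alg} and
\ref{mor}.
\prend

\begin{rmk}\label{norm}\rm
In \cite{Miy}, $P$ is indecomposable and, unless $P=\C$, the function
$\phi$ vanishes on idempotents. Every $t$ is a linear combination of
functions for which Proposition \ref{pseudo} gives such a pair, so these
normalizations change none of the spans below. Indeed, the ordinary
traces on irreducible modules give $P=\C$. They are dual to the classes
of primitive idempotents of $e_0Ue_0$, so after subtracting a linear
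combination of them we may assume that $t$ vanishes on all idempotents.
We then split $t$ along the blocks of $P$.
\end{rmk}

The rest of this section translates Proposition \ref{pseudo} into the
language of $A_n(V)$. It is needed only for part (2) of the main theorem.
The algebra $U$ is the direct sum of the ideals
$U^{(\la)}=\oplus_{\mu,\nu\in\la+\Z}U_{\mu\nu}$, one for each coset of
$\Z$ which meets $\La$.

\begin{lmm}\label{deep}
Suppose that $V$ has no finite dimensional irreducible module. Then there
is $n_0\geq1$ such that $1_\la$ is full in $U^{(\la)}$ whenever
$d(\la)\geq n_0$.
\end{lmm}

\pr
First, $L(-1)$ is injective on $M_\mu$ for $\mu\neq0$ (compare the
vacuum-like vectors of \cite{Li}). For if $L(-1)x=0$, then the relation
$[L(-1),L(k)]=-(k+1)L(k-1)$ and descending induction on $k$ give
$L(0)x=0$.

An irreducible module is a quotient of some $U1_\mu$, so its weight
spaces are finite dimensional and its weights lie in one coset of $\Z$.
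Being infinite dimensional, it has weights of arbitrarily large depth. By
the injectivity of $L(-1)$, it has every sufficiently deep weight of that
coset. Irreducible modules correspond to simple $A_0(V)$-modules
\cite{Zh}, so they are finite in number and one bound $n_0$ serves for
all. Finally, every nonzero module has an irreducible subquotient.
\prend

\begin{prn}\label{count}
Under the hypothesis of Lemma \ref{deep}, let $n\geq n_0$.\\
{\rm (1)} $\SLF(U)$ is spanned by the $t_W$ for which $W$ is a
generalized Verma module $W^{(n)}_T$ interlocked with a symmetric linear
function of $A_n(V)$.\\
{\rm (2)} $\dim\SLF(U)=\sigma(A_n(V))-\sigma(A_{n-1}(V))$, where
$\sigma(A)=\dim A/[A,A]$.
\end{prn}

\pr
(1) We may assume that $t$ is supported on one $U^{(\la)}$, and we choose
$\la$ in its coset so that $d(\la)=n$. By Lemma \ref{zhu}, $U_{\la\la}$
is the factor $A_{n,\la}$ of $A_n(V)$. So the restriction of $t$ to it,
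extended by zero, is some $\phi\in\SLF(A_n(V))$. Let $Q=U/\Rad(t)$. For
$a\in U_{\la\la}$ we have $t(aU)=t(aU_{\la\la})$, and so
$1_\la Q1_\la=A_n(V)/\Rad(\phi)=A$. Proposition \ref{pseudo} with
$\varepsilon=1_\la$ gives $t=t_W$, where $W$ is interlocked with
$(eAe,\phi)$ and $W_\la=Ae=T$.

Let $M$ be any module with weights in $\la+\Z$ and with $M_\la=T$. The
natural map $U1_\la\otimes_{U_{\la\la}}T\to M$ is bijective in weight
$\la$. Its kernel and cokernel are killed by $1_\la$, so they are zero by
Lemma \ref{deep}. Taking $M=W$ and $M=W^{(n)}_T$, we obtain an
isomorphism $W\cong W^{(n)}_T$ which is the identity on $T$.

(2) We have $\sigma(A_n(V))=\sum_{\la\in\La}\sigma(A_{n,\la})$, and we
compare terms by Lemma \ref{zhu}. If $d(\la)<n$, then
$A_{n-1,\la}=U_{\la\la}=A_{n,\la}$. If $d(\la)\geq n$, then
$$ A_{n-1,\la}=1_\la Q1_\la,\qquad A_{n,\la+1}=1_{\la+1}Q1_{\la+1}$$
for the same algebra $Q=U^{(\la)}/I_{\la+1-n}$. Both idempotents are
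full, so $\sigma(A_{n-1,\la})=\sigma(A_{n,\la+1})$ by Lemma \ref{mor}.
The only terms which do not cancel are
$\sigma(A_{n,\la})=\sigma(U_{\la\la})=\dim\SLF(U^{(\la)})$ with
$d(\la)=n$, one for each coset.
\prend

\section{Pseudo-trace functions}

Put $\ell=2\pi i\tau$. In weight $\la$, the symbol $q^{L(0)}$ means
$q^\la\exp(\ell(L(0)-\la))$. For a linear function $t$ on
$\oplus_\la U_{\la\la}$, define the formal series
$$ S_t(v)=\sum_{\la\in\La}t\bigl(o(v)q^{L(0)-c/24}1_\la\bigr).$$
The {\bf pseudo-trace function} of an interlocked module $W$ is
$$S^W(v)=\tr^\phi_W\,o(v)q^{L(0)-c/24}=S_{t_W}(v).$$

\subsection{Elliptic functions}

With $B_{2k}$ the Bernoulli numbers, put
$$E_{2k}=-\frac{B_{2k}}{(2k)!}+\frac{2}{(2k-1)!}\sum_{j\geq1}
\frac{j^{2k-1}q^j}{1-q^j},\qquad
\zeta(z)=\frac1z-\sum_{k\geq1}E_{2k}z^{2k-1}.$$
Let $R_0=\C[(w-1)^{-1}]$ be the ring of those $f\in R$ which are regular
at $0$ and $\infty$. For $f\in R_0$, define
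$$\hat f=f+\sum_{k\geq1}\frac{q^k}{1-q^k}
\bigl(f^0_kw^k+f^\infty_{-k}w^{-k}\bigr).$$
When $f(0)=f(\infty)=0$, this is the $q$-expansion of
$\sum_{j\in\Z}f(q^jw)$. The map $f\mapsto\hat f$ fixes $1$ and commutes
with $\frac d{dz}=w\frac d{dw}$. For
$$p=\frac{w+1}{2(w-1)}
=\frac1z+\sum_{k\geq1}\frac{B_{2k}}{(2k)!}z^{2k-1}$$
we have $p(\infty)-p(0)=1$, and $p^0_k=-1$, $p^\infty_{-k}=1$ for
$k\geq1$. Expanding $e^{kz}-e^{-kz}$ in powers of $z$ gives
$\hat p=\zeta$.

\subsection{One point functions}

In the following definition, which is that of \cite{Zh,DLM2,Miy}, $S$ is
extended linearly over functions of $\tau$.

\begin{dfn}
$\CC_1(V)$ is the space of linear maps $S$ from $V$ to holomorphic
functions on $\CH$ such that, for all $u,v\in V$,
\begin{gather}
S(u[0]v)=0,\qquad
S\Bigl(u[-2]v+\sum_{k\geq2}(2k-1)E_{2k}\,u[2k-2]v\Bigr)=0,\label{c3}\\
S\Bigl(L[-2]v-\sum_{k\geq1}E_{2k}\,L[2k-2]v\Bigr)
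=q\frac{d}{dq}S(v).\label{c4}
\end{gather}
A {\bf formal one point function} is a formal series
$S=\sum_{\la\in\C}S_\la\,q^{\la-c/24}$ which satisfies (\ref{c3}) and
(\ref{c4}). Here the $S_\la:V\to\C[\ell]$ are linear maps of uniformly
bounded degree in $\ell$, they vanish for $\la$ outside finitely many
sets $r+\N$, and $q\frac{d}{dq}\ell=1$.
\end{dfn}

\begin{lmm}\label{ward}
For such a series, (\ref{c3}) and (\ref{c4}) together are equivalent to
the following conditions, for all $u,v\in V$ and $f\in R_0$:
\begin{gather}
S(u\circ_{\hat f}v)=0\quad\mbox{ if }f(0)=f(\infty),\label{wa}\\
S(\tilde\omega\circ_{\hat f}v)
=(f(\infty)-f(0))\,q\frac d{dq}S(v).\label{wb}
\end{gather}
\end{lmm}

\pr
Since $\hat p=\zeta$, condition (\ref{c3}) amounts to (\ref{wa}) for
$f=1$ and $f=p'$, and (\ref{c4}) is (\ref{wb}) for $f=p$. By
(\ref{parts}), the case $f=p'$ of (\ref{wa}) implies the cases
$f=p'',p''',\dots$. The functions $1,p,p',p'',\dots$ have poles of orders
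$0,1,2,3,\dots$ at $w=1$, so they form a basis of $R_0$. Only $p$ takes
different values at $0$ and $\infty$.
\prend

Let $t$ be any linear function on $\oplus_\la U_{\la\la}$, extended by
zero to the other $U_{\la\mu}$. For a product $x$ of modes of total
degree zero, put $\av{x}=\sum_\la t(x1_\la)q^\la$. For $k\geq0$, put
$$\Delta_k(u,v)=\av{J_{-k}(v)J_k(u)}-q^k\av{J_k(u)J_{-k}(v)}.$$
The coefficient of $q^\la$ in $\Delta_k(u,v)$ is $t(ba)-t(ab)$, where
$a=J_k(u)1_\la$ and $b=J_{-k}(v)1_{\la-k}$ are arbitrary elements of
$U_{\la-k,\la}$ and $U_{\la,\la-k}$. Hence {\it $t$ is symmetric if and
only if all the $\Delta_k$ vanish.} Note also that $\Delta_k$ involves
only powers $q^\la$ with $d(\la)\geq k$.

The next identity is the heart of the proof. For an ordinary trace it
reduces to Zhu's recursion formula \cite[\S4.3]{Zh}. The point is to keep
the terms which measure the failure of symmetry.

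\begin{lmm}\label{key}
For every $f\in R_0$,
\begin{align*}
\av{o(u\circ_{\hat f}v)}={}&f(\infty)\av{o(u)o(v)}-f(0)\av{o(v)o(u)}\\
&+\sum_{k\geq1}
\frac{f^\infty_{-k}\,\Delta_k(v,u)-f^0_k\,\Delta_k(u,v)}{1-q^k}.
\end{align*}
\end{lmm}

\pr
Apply (\ref{jac}) with $m=0$ to $f$ and to each $w^{\pm k}$ occurring in
$\hat f$. Each power of $q$ receives only finitely many contributions.
The constant terms of the two expansions of $f$ give the first line. For
$k\geq1$, the coefficient of $f^0_k$ is
$$-\av{J_{-k}(v)J_k(u)}+\frac{q^k}{1-q^k}\av{[J_k(u),J_{-k}(v)]}
=-\frac{\Delta_k(u,v)}{1-q^k},$$
and the coefficient of $f^\infty_{-k}$ is
$$\av{J_{-k}(u)J_k(v)}+\frac{q^k}{1-q^k}\av{[J_{-k}(u),J_k(v)]}
=\frac{\Delta_k(v,u)}{1-q^k}.$$
\prend

\begin{prn}\label{easy}
If $t\in\SLF(U)$, then $S_t$ is a formal one point function.
\end{prn}

\pr
Let $D$ be the operator which is $L(0)-\la$ in weight $\la$. It commutes
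with $U$, because $[L(0),J_k(u)]=-kJ_k(u)$. Some power $D^K$ kills $e_0$,
and hence kills $U=Ue_0U$. So $a\mapsto t(a\exp(\ell D))$ is a symmetric
function with values in the polynomials of degree less than $K$. Form
$\av{\cdot}$ with this function. Then $S_t(v)=q^{-c/24}\av{o(v)}$, and
Lemma \ref{key} gives
$$S_t(u\circ_{\hat f}v)=(f(\infty)-f(0))\,q^{-c/24}\av{o(u)o(v)}.$$
This implies (\ref{wa}). It also implies (\ref{wb}), since
$o(\tilde\omega)=L(0)-c/24$.
\prend

\begin{thm}\label{bij}
The map $t\mapsto S_t$ is an isomorphism from $\SLF(U)$ onto the space of
formal one point functions.
\end{thm}

\pr
The coefficient of $\ell^0q^{\la-c/24}$ in $S_t(v)$ is $t(o(v)1_\la)$, so
the map is injective. Let $S$ be a formal one point function.

{\it Step 1: $S=S_t$ for a linear function $t$ on
$\oplus_\la U_{\la\la}$.} Fix $\la\in\C$. Take $n$ so large that
$S_{\la-k}=0$ for all $k>n$, and that $n\geq d(\la)$ if $\la\in\La$.
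Suppose that $f\in R_0$ has $f^0_k=f^\infty_{-k}=0$ for $1\leq k\leq n$.
Then $\hat f\equiv f$ modulo $q^{n+1}$, so the coefficient of
$q^{\la-c/24}$ in $S(u\circ_{\hat f}v)$ is $S_\la(u\circ_fv)$. We use
this twice.

First, take $f=1$ and $f=w^{n+1}(w-1)^{-2n-2}$ in (\ref{wa}). Since
$\omega\circ_1v=L[-1]v$, we find that $S_\la$ vanishes on $O_n(V)$.

Second, choose $f$ by (\ref{interp}) with $a=0$, $b=1$ and $N=n+1$. By
(\ref{jac}), $o(\tilde\omega\circ_fv)=o(\tilde\omega)o(v)$ on every
$\Omega_n(M)$. Taking $M=W^{(n)}_{A_n(V)}$, we get
$\tilde\omega\circ_fv=\tilde\omega*v$ in $A_n(V)$. So (\ref{wb}) gives
$S_\la(\tilde\omega*v)=(\la-\frac c{24}+\partial_\ell)S_\la(v)$, that is,
\begin{equation}\label{log}
\partial_\ell S_\la(v)=S_\la((\omega-\la)*v).
\end{equation}
The degree in $\ell$ is bounded, so $S_\la$ vanishes on
$(\omega-\la)^K*A_n(V)$ for large $K$, and therefore on every $A_{n,\mu}$
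with $\mu\neq\la$. Thus $S_\la$ factors through $A_{n,\la}$, which is
$U_{\la\la}$ by Lemma \ref{zhu}. Define $t$ on $U_{\la\la}$ as the value
of $S_\la$ at $\ell=0$. By (\ref{log}) and Taylor's formula,
$$S_\la(v)=t\bigl(o(v)\exp(\ell(L(0)-\la))1_\la\bigr).$$
Since $\la$ was arbitrary, $S=S_t$.

{\it Step 2: $t$ is symmetric.} The terms of (\ref{wa}) of degree zero in
$\ell$ say that $\av{o(u\circ_{\hat f}v)}=0$ whenever $f(0)=f(\infty)$.
For $f=1$, Lemma \ref{key} gives $\Delta_0=0$. For $N>k\geq1$, choose $f$
by (\ref{interp}) with $a=w^k$ and $b=0$. Lemma \ref{key} then gives
$$\frac{\Delta_k(u,v)}{1-q^k}=\sum_{j\geq N}
\frac{f^\infty_{-j}\,\Delta_j(v,u)-f^0_j\,\Delta_j(u,v)}{1-q^j}.$$
The right side contains no power $q^\la$ with $d(\la)<N$, and the left
side does not depend on $N$. Hence $\Delta_k=0$.
\prend

The two facts about $S_\la$ found in Step 1 correspond to
\cite[Propositions 4.4 and 4.5]{Miy}. For McRae's proof of the first, see
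\cite[Remark 4.7]{Hu}.

\section{The space of one point functions on the torus}

The next two lemmas are due to Zhu \cite{Zh}; see also \cite{DLM2}. We
include their proofs for completeness. Recall that for $k\geq2$ the
series $E_{2k}$ is a modular form of weight $2k$ and lies in
$\C[E_4,E_6]$.

\begin{lmm}\label{ode}
Every formal one point function converges on $\CH$ to an element of
$\CC_1(V)$, and every element of $\CC_1(V)$ arises in this way exactly
once.
\end{lmm}

\pr
Let $x_1,\dots,x_r$ be a basis of a graded complement of $C_2(V)$. By
(\ref{lead}) and induction on the weight, every $v\in V$ is a
$\C[E_4,E_6]$-linear combination of the $x_i$ and of the vectors
annihilated in (\ref{c3}). So there are $a_i(v)\in\C[E_4,E_6]$ such that
$S(v)=\sum a_i(v)S(x_i)$ for every $S$, formal or holomorphic. By
(\ref{c4}), the column $s=(S(x_i))_i$ then satisfies
$$q\frac{ds}{dq}=F(q)s,$$
where the matrix $F$ has entries in $\C[E_2,E_4,E_6]$ and so is
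holomorphic for $|q|<1$. For a system of this form, every solution on
$\CH$ is a finite sum of terms $q^\rho\ell^jg(q)$ with $g$ holomorphic
for $|q|<1$, and every formal solution of this shape converges for
$|q|<1$ \cite[Chapter 4]{CL}. Such expansions are unique, so (\ref{c3})
and (\ref{c4}) hold for the series if and only if they hold for its sum.
\prend

For $\gamma\in SL_2(\Z)$, let $j_\gamma(\tau)$ be the usual denominator
of $\gamma\tau$. Define
$(S|\gamma)(v,\tau)=j_\gamma(\tau)^{-h}S(v,\gamma\tau)$ for
$v\in V_{[h]}$, and extend linearly.

\begin{lmm}\label{mod}
If $S\in\CC_1(V)$, then $S|\gamma\in\CC_1(V)$.
\end{lmm}

\pr
Give $V_{[h]}$ the weight $h$ and $E_{2k}$ the weight $2k$. For $u,v$
homogeneous in this grading, the vectors in (\ref{c3}) are homogeneous
and do not involve $E_2$. So (\ref{c3}) is preserved. For $v\in V_{[h]}$,
condition (\ref{c4}) reads
$$S\Bigl(L[-2]v-\sum_{k\geq2}E_{2k}\,L[2k-2]v\Bigr)
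=\Bigl(q\frac d{dq}+hE_2\Bigr)S(v).$$
The vector on the left has weight $h+2$. The operator on the right is the
Serre derivative, which intertwines the actions of $SL_2(\Z)$ of weights
$h$ and $h+2$. So (\ref{c4}) is preserved.
\prend

\begin{thm}\label{main}
Let $V=\oplus_{m=0}^{\infty}V_m$ be a $C_2$-cofinite VOA.\\
{\rm (1)} The pseudo-trace functions $S^W$ converge on $\CH$ and span the
finite dimensional space $\CC_1(V)$. If $S^{W^1},\dots,S^{W^k}$ form a
basis, then for each $\gamma\in SL_2(\Z)$ there are constants $\rho_{ij}$
such that
$$j_\gamma(\tau)^{-h}S^{W^i}(v,\gamma\tau)
=\sum_{j=1}^k\rho_{ij}\,S^{W^j}(v,\tau)
\qquad\mbox{for all $h$ and all }v\in V_{[h]}.$$
{\rm (2)} Suppose that $V$ has no finite dimensional irreducible module,
and let $n\gg0$. Then $\CC_1(V)$ is spanned by the $S^W$ for which $W$ is
a generalized Verma module $W^{(n)}_T$ interlocked with a symmetric
linear function of $A_n=A_n(V)$, and
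$$\dim\CC_1(V)=\dim A_n/[A_n,A_n]-\dim A_{n-1}/[A_{n-1},A_{n-1}].$$
\end{thm}

\pr
By Theorem \ref{bij} and Lemma \ref{ode}, the map $t\mapsto S_t$ is an
isomorphism $\SLF(U)\to\CC_1(V)$, and it sends $t_W$ to $S^W$. By Lemma
\ref{mor}, $\SLF(U)\cong\SLF(e_0Ue_0)$ is finite dimensional. Part (1)
now follows from Proposition \ref{pseudo} and Lemma \ref{mod}, and part
(2) from Proposition \ref{count}.
\prend

Taking $v=\vac$ in (1), we see that the generalized characters
$\tr^\phi_Wq^{L(0)-c/24}$ span a finite dimensional $SL_2(\Z)$-invariant
space.

\begin{rmk}\label{hyp}\rm
On a nonzero finite dimensional module, the traces of
$[L(1),L(-1)]=2L(0)$ and $[L(2),L(-2)]=4L(0)+c/2$ are zero, which forces
$c=0$. So the hypothesis of (2) holds whenever $c\neq0$. It cannot simply
be omitted. For $V=\C\vac$ with $\omega=0$ we have $A_n(V)=\C$ for all
$n$, so the formula would give $0$, whereas $\CC_1(V)$ consists of the
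constants and has dimension $1$. The formula which holds for every $V$,
by the proof above, is $\dim\CC_1(V)=\dim B/[B,B]$ with $B=e_0Ue_0$.
\end{rmk}

\end{document}
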